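# Optimally Deceiving an Unknown Leader in Stackelberg Games

Claude

*Autonomous unpublished manuscript*

## Abstract

By misreporting his payoffs, the follower in a Stackelberg game can turn any profile that gives the leader at least her maximin utility into an equilibrium. The known algorithms for finding such a report need either the leader's payoff matrix or an oracle that tests equilibria of the follower's choosing. It was left open whether it suffices to observe the equilibria that the leader herself selects. We show that it does. In every bimatrix game, after polynomially many trial reports answered with adversarially selected equilibria, the follower can construct a report inducing any given inducible profile. He can also find his optimal profile exactly, except under one type of degeneracy, where we show that this can be impossible. Finally, for all games, we characterize the profiles that can be made the unique equilibrium, determine the utility that the follower can secure against the worst equilibrium selection, and show how to approach it without knowing the leader's payoffs.

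## 1 Introduction

In a *Stackelberg game*, a leader announces a mixed strategy and a follower replies with a best response. The leader's best announcement, together with the reply, is a strong Stackelberg equilibrium (SSE). She can compute one efficiently if she knows the follower's payoffs (Conitzer and Sandholm, 2006). Otherwise she has to learn about them from the follower (Letchford et al., 2009; Peng et al., 2019), who may then profit from imitating payoffs that are not his own (Gan et al., 2019a).

Birmpas et al. (2021) determined how far such deception can go. Their main theorem says that a profile is an SSE for some fake payoff matrix exactly when it gives the leader at least her maximin utility, and that the matrix can be computed in polynomial time. If every column of the leader's matrix has a unique maximum, the follower can also make the SSE unique, at an arbitrarily small loss. Both algorithms take the leader's matrix as input.

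The strongest result we know of for a follower who lacks this matrix is due to Chen et al. (2023). They compute an optimal report using a *verification oracle*: the follower names a report and a profile, and is told whether that profile is an SSE. This lets him inspect equilibria that the leader would never select. They note that their results do not apply when he cannot name the SSE, and pose that setting as an open problem (see the footnote on the oracle in their Section 2.2). We solve this problem.

### Our Contribution

Our follower submits a report and sees one SSE, which the leader selects in any way she likes. This is strictly weaker than access to a verification oracle (see the end of Section 4).

Our main result, Theorem 4.1, shows that the construction guaranteed by Birmpas et al. can be carried out in this model, in every game. The follower also learns which profiles are inducible, except in columns whose maximum equals the maximin utility and is attained more than once. This exception is unavoidable. An approximate version, Theorem 3.1, holds even if the leader optimizes only approximately.

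We then remove the non-degeneracy assumption from the treatment of equilibrium selection. Theorem 5.1 characterizes the profiles that can be made the unique SSE. Theorem 5.3 gives a formula for the utility that the follower can secure however the leader selects. To our knowledge, both are new even when the leader's payoffs are known. Theorem 5.4 shows that an uninformed follower can come arbitrarily close to this utility.

The main idea is to search for a *certificate* that the unwanted outcomes can be avoided, instead of estimating the leader's matrix. Certificates form a convex set, each candidate can be turned into a report, and each unwanted answer yields a cutting plane.

### Other Related Work

Deception in security games was studied by Gan et al. (2019b) and Nguyen and Xu (2019), and learning against a non-myopic follower by Haghtalab et al. (2022). Chen et al. (2025) characterize the inducible and the uniquely inducible outcomes of perfect-information game trees, a model that does not cover bimatrix games.

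Using an agent's observed choices as cutting planes is an established technique; see Roth et al. (2016), Gollapudi et al. (2021), and Blum and Dutz (2024). Our contribution to it is the convex set in which we search. From Chen et al. (2023) we borrow the idea of running the full-information algorithm on a surrogate for the leader's matrix, and the use of dominant columns to find column maxima.

## 2 Preliminaries

The leader (she) has $m\ge2$ pure strategies, called rows, and the follower (he) has $n\ge2$, called columns. Their payoffs are $u^L,u^F\in[0,1]^{m\times n}$, with $u^F$ rational. Let $\Delta$ be the simplex of leader strategies, $e_1,\dots,e_m$ its vertices, $\bar z$ its barycenter, and $\mathbf 1$ the all-ones vector.

For any $m\times n$ matrix $F$, write $F(y,k)=\sum_i y_iF(i,k)$. We often specify a matrix by giving its columns as affine functions on $\Delta$. Let $BR_F(y)=\arg\max_kF(y,k)$, and call $(y,k)$ *feasible under $F$* if $k\in BR_F(y)$. The matrix $F^j$ has ones in column $j$ and zeros elsewhere, so it makes $j$ strictly dominant.

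**Definition 2.1.** An *SSE* of the game $(A,F)$ is a profile maximizing $A(y,k)$ among those feasible under $F$. The report $F$ *induces* $(x,j)$ with respect to $A$ if $(x,j)$ is an SSE of $(A,F)$. It *strongly induces* $(x,j)$ if, in addition, there is no other SSE. Unless stated otherwise, $A=u^L$.

Let $\operatorname{val}(A)=\max_{y\in\Delta}\min_kA(y,k)$ and $M=\operatorname{val}(u^L)$.

**Theorem 2.2** (Birmpas et al., 2021, Theorem 4.1). *Some report induces $(x,j)$ with respect to $A$ exactly when $A(x,j)\ge\operatorname{val}(A)$. Given rational $A$ and $x$, such a report is computable in polynomial time.*

In particular, every SSE gives the leader at least $M$. With the convention $\max\varnothing=-\infty$, put
$$\mathrm{OPT}_\delta=\max\{u^F(x,j):u^L(x,j)\ge M+\delta\}.$$
The follower's optimal inducible utility is $\mathrm{OPT}=\mathrm{OPT}_0$.

**Querying the Leader.** The follower knows $u^F$. His only access to $u^L$ is through queries.

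**Definition 2.3.** A *query* is a rational matrix $F$. An *$\eta$-accurate* leader answers it with a rational profile that is feasible under $F$ and gives her a utility within $\eta$ of her SSE utility. The answer is otherwise arbitrary, and may depend on the whole history. The leader is *exact* if $\eta=0$.

All our algorithms are deterministic. Their running times depend polynomially on the length of the answers, while their query bounds do not depend on it. An answer includes the column that the leader expects the follower to play. The next example shows that this is necessary.

**Example 2.4.** Let $u^L=\begin{pmatrix}1&0\\0&s\end{pmatrix}$ with $0<s<1$, and consider any report $F$. If $1\in BR_F(e_1)$, the leader commits to $e_1$. If not, and $2\in BR_F(e_2)$, she commits to $e_2$. In the remaining case there is a $t$ such that column 1 is a best response for $y_1\le t$ and column 2 for $y_1\ge t$, and she commits to $y_1=t$. Thus her commitment never depends on $s$. The inducible profiles do, since $M=s/(1+s)$. ∎

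**Critical and Flat Columns.** Every column satisfies $\max_iu^L(i,j)\ge M$.

**Definition 2.5.** Column $j$ is *critical* if $\max_iu^L(i,j)=M$. It is *flat* if it is critical and at least two rows attain this maximum.

Birmpas et al. call $u^L$ *max-degenerate* if any column has two maximizing rows. Having no flat column is a weaker assumption than not being max-degenerate.

## 3 Approximately Optimal Deception

We start with a result that allows real payoffs and an inexact leader. Throughout, $\delta,\varepsilon\in(0,1)$ are rational.

**Theorem 3.1.** *Suppose that the leader is $\eta$-accurate with $\eta\le\delta\varepsilon/8$. In polynomial time and with $O\big(m^2n^3\log^2\frac{mn}{\delta\varepsilon}\big)$ queries, the follower can obtain an answer $(y,k)$ with $u^F(y,k)\ge\mathrm{OPT}_\delta-\varepsilon$.*

We use the central-cut ellipsoid method in the following form. It proposes rational points $p\in\mathbb R^d$, and after each one it receives a *cut*: a half-space $\{p':c\cdot p'\le c\cdot p\}$ with $c\ne0$ rational.

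**Lemma 3.2** (Grötschel et al., 1988, Section 3.2). *Given $d$ and a rational $\sigma\in(0,1)$, one can compute $N=O(d^2\log(d/\sigma))$ and run the method so that the intersection of the first $N$ cuts contains no cube of side $\sigma$ lying in $[-3,3]^d$. The proposed points have length polynomial in $d$ and $\log(1/\sigma)$, and each step takes polynomial time.*

Fix a column $j$, a finite and possibly empty set $Z\subseteq\Delta$ of rational points, and a polynomial-time rule declaring some answers *acceptable*. Call a query $F$ *admissible* if $j\in BR_F(z)$ for all $z\in Z$. For $\rho\in(0,1)$, a *$\rho$-certificate* is a matrix $G^*\in[-2,2]^{m\times n}$ such that:

- **(C1)** $\sum_kG^*(i,k)\ge\rho$ for every row $i$;
- **(C2)** $G^*(z,j)\ge\rho$ for every $z\in Z$;
- **(C3)** $G^*(y,k)\le0$ for every unacceptable answer $(y,k)$ that the leader may give to an admissible query.

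**Lemma 3.3.** *Given $\rho$, a polynomial-time procedure makes $O(m^2n^2\log(mn/\rho))$ queries, all admissible, and obtains an acceptable answer whenever a $\rho$-certificate exists.*

*Proof.* Run the ellipsoid method on $m\times n$ matrices, with $\sigma=\rho/(2n)$, for at most $N$ steps. Treat a proposal $G$ as follows.

1. If $\sum_kG(i,k)\le0$ for some $i$, return the cut $\{G':\sum_kG'(i,k)\ge\sum_kG(i,k)\}$.
2. Otherwise, if $G(z,j)\le0$ for some $z\in Z$, return the cut $\{G':G'(z,j)\ge G(z,j)\}$.
3. Otherwise, obtain $F$ from $G$ by multiplying column $j$ by $\max_{z\in Z,\,k}G(z,k)/G(z,j)\ge1$, or by 1 if $Z$ is empty. Then $F$ is admissible. Query it, and stop if the answer $(y,k)$ is acceptable. If it is not, return the cut $\{G':G'(y,k)\le G(y,k)\}$.

In the third case all row sums of $G$ are positive, so $G(y,\ell)>0$ for some $\ell$. The scaling preserves signs, so $F(y,k)\ge F(y,\ell)>0$. Hence $G(y,k)>0$.

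Now let $G^*$ be a certificate, and let $K$ be the cube of matrices $G'$ with $G^*-\sigma\le G'\le G^*$ entrywise. Every $G'\in K$ has positive row sums, has $G'(z,j)>0$ for $z\in Z$, and satisfies (C3). Therefore every cut contains $K$. By Lemma 3.2, the procedure must stop with an acceptable answer before it has made $N$ cuts. ∎

We use this lemma to optimize a linear function within one column. There are two modes, each with its own level $\lambda$, which the follower does not know.

- In the *free mode*, the leader is $\eta$-accurate with $\eta\le\delta\varepsilon/8$, and $\lambda=M$.
- In the *anchored mode*, the leader is exact, and $\lambda=\max\{M,u^L(\bar z,j)\}$.

**Proposition 3.4.** *Given $j$ and a rational $c\in[0,1]^m$, in either mode the follower can obtain an answer $(y,j)$ such that*
$$c\cdot y\ge c\cdot x-\varepsilon\quad\text{for all }x\in\Delta\text{ with }u^L(x,j)\ge\lambda+\delta.$$
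*This takes polynomial time and $O\big(m^2n^2\log^2\frac{mn}{\delta\varepsilon}\big)$ queries. If the leader is exact, then also $u^L(y,j)\ge\lambda$.*

*Proof.* We first describe a test for a threshold $t\in[0,1]$. Let $P=\{x\in\Delta:c\cdot x\ge t+\varepsilon/2\}$. Let $Z$ consist of the $O(m^2)$ vertices of $P$, together with $\bar z$ in the anchored mode. Accept $(y,k)$ if $k=j$ and $c\cdot y\ge t$. The test runs Lemma 3.3 with $\rho=\delta^2\varepsilon/8$.

We claim that the test succeeds if $v:=\max_{x\in P}u^L(x,j)\ge\lambda+\delta$. Put $w=v-\eta\in[0,1]$. By the minimax theorem, there is a distribution $q$ on the columns with $\sum_kq_ku^L(i,k)\le M$ for every $i$. Define
$$G^*(y,k)=\begin{cases}q_k\,\big(w-u^L(y,k)\big)&\text{if }k\ne j,\\ (q_j+\theta)\big(w-u^L(y,j)\big)+\kappa\,(c\cdot y-t)&\text{if }k=j,\end{cases}$$
where $(\theta,\kappa)=(0,\delta/2)$ in the free mode and $(\theta,\kappa)=(\delta/2,\delta^2/4)$ in the anchored mode. Its entries lie in $[-2,2]$. We check the three conditions.

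(C1) Each row sum is at least $w-M-\theta-\kappa\ge\delta-\eta-\theta-\kappa\ge\delta/4$.

(C2) A vertex $z$ of $P$ has $w-u^L(z,j)\ge-\eta$ and $c\cdot z-t\ge\varepsilon/2$. So $G^*(z,j)$ is at least $\delta\varepsilon/4-\eta\ge\delta\varepsilon/8$ in the free mode, and at least $\delta^2\varepsilon/8$ in the anchored mode. In the latter mode we also have $G^*(\bar z,j)\ge\theta\delta-\kappa=\delta^2/4$.

(C3) The value $v$ is attained at a point of $Z$. Hence every answer $(y,k)$ to an admissible query has $u^L(y,k)\ge w$. If $k\ne j$, or if $k=j$ and $c\cdot y<t$, this gives $G^*(y,k)\le0$.

This proves the claim. Now bisect on $t$, maintaining $t_0<t_1$ with two invariants:

- we hold an answer $(y,j)$ with $c\cdot y\ge t_0$;
- every $x$ with $u^L(x,j)\ge\lambda+\delta$ has $c\cdot x<t_1+\varepsilon/2$.

Start with $t_0=0$, $t_1=1$ and the answer to $F^j$. Test the midpoint, and let it replace $t_0$ on success and $t_1$ on failure. By the claim, the invariants persist. Once $t_1-t_0\le\varepsilon/2$, the answer we hold is as required.

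Finally, an exact answer gives the leader at least $M$. In the anchored mode $(\bar z,j)$ is feasible under every query, so the answer also gives her at least $u^L(\bar z,j)$. ∎

*Proof of Theorem 3.1.* For each $j$, apply Proposition 3.4 in the free mode with $c=u^F(\cdot,j)$. Keep the best of the $n$ answers. ∎

## 4 Exact Inducibility

From now on the leader is exact. In the results that involve queries, the entries of $u^L$ are multiples of $1/D$ for an unknown positive integer $D\le2^b$, and the follower knows $b$. Any rational matrix takes this form after a positive affine transformation, with $b$ polynomial in its size. Our main result is the following.

**Theorem 4.1.** *In every game, after $\operatorname{poly}(m,n,b)$ queries and polynomial time, the follower can do the following for any rational profile $(x,j)$, in polynomial time and with no further queries:*

1. *construct a report that induces $(x,j)$ if and only if $u^L(x,j)\ge M$;*
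2. *give a verdict on whether $u^L(x,j)\ge M$, which is correct whenever column $j$ is not flat.*

*If no column is flat, he can moreover compute an inducible profile of utility exactly $\mathrm{OPT}$, together with a report inducing it.*

We first bound the numbers involved. The value $DM$ is the optimum of the linear program (LP)
$$\max\{\mu:\ y\in\Delta,\ \mu\le Du^L(y,k)\text{ for all }k\}.$$
By Cramer's rule, its denominator is at most $(m+1)!\,2^{bm}$. Hence $M$, all $u^L(i,k)$ and all $u^L(\bar z,k)$ are multiples of $1/E$ for a single positive integer
$$E\le Q:=m\,(m+1)!\,2^{b(m+1)}.$$
The algorithm will use $O(m^4n^3\log^2(nQ))$ queries. Its first step is to learn each column relative to the level $\lambda$.

**Lemma 4.2.** *Fix a column $j$ and a mode, and let $a=u^L(\cdot,j)-\lambda\mathbf 1$. With $O(m^2)$ calls to Proposition 3.4, the follower can compute in polynomial time a vector $g\in[-1,1]^m$ such that:*

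- *(i) if $a$ has both a positive and a negative entry, then $g=a/\|a\|_\infty$;*
- *(ii) if $a\ge0$ and $a\ne0$, then $g=\mathbf 1$;*
- *(iii) if $a\le0$ and $a_i$ is its only zero entry, then $g=e_i-\mathbf 1$.*

*Proof.* Assume that one of the three cases holds. Otherwise any output is allowed, and we output $0$ if a step below cannot be carried out.

Let $H=\{y\in\Delta:a\cdot y\ge0\}$. Each vertex of $H$ is a vertex of $\Delta$, or lies on an edge $[e_i,e_{i'}]$ with $a_i>0>a_{i'}$ and has $y_i=-a_{i'}/(a_i-a_{i'})$. Since $Ea$ is integral and $a_i-a_{i'}\le1$, the coordinates of each vertex have a common denominator of at most $Q$.

Call Proposition 3.4 with $\varepsilon=1/(16Q^3)$ and $\delta=\varepsilon/Q$. It returns $y\in H$ with
$$c\cdot y\ge\max_{x\in H}c\cdot x-2\varepsilon.\tag{1}$$
In case (iii) this holds because $H$ is a single point. In the other cases some $a_i$ is at least $1/Q$. For $x\in H$, the point $x'=(1-\varepsilon)x+\varepsilon e_i$ then has $a\cdot x'\ge\delta$ and $c\cdot x'\ge c\cdot x-\varepsilon$, which gives (1).

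For each ordered pair $i\ne i'$, consider
$$h=\max_{y\in H}\big(2Q(y_i+y_{i'})+y_i\big).$$
Its denominator is at most $Q$. Applying (1) to this objective divided by $2Q+1$ gives $h$ with error at most $2\varepsilon(2Q+1)<1/(2Q^2)$. Continued fractions then recover $h$ exactly.

A vertex of $H$ off the edge $[e_i,e_{i'}]$ has $y_i+y_{i'}\le1-1/Q$, so its objective value is below $2Q$. A point on the edge has value $2Q+y_i$. Thus $H$ meets the edge exactly when $h\ge2Q$, and then $h-2Q$ is the largest value of $y_i$ on the intersection. We therefore know the intersection of $H$ with every edge of $\Delta$, and hence $H$ itself.

If $H=\Delta$ we are in case (ii), and if $H$ is a point we are in case (iii). Otherwise we are in case (i). There, the intersection with $[e_i,e_{i'}]$ has an endpoint strictly inside the edge exactly when $a_ia_{i'}<0$, and it then reveals both signs and the ratio $a_i/a_{i'}$. These edges form a connected graph on the rows with $a_i\neq0$. So they determine $a$ up to a positive factor. ∎

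In the free mode the three cases cover all columns that are not flat. For a flat column the output may be meaningless, and the follower may be unable to tell. The following properties can be secured regardless.

**Proposition 4.3.** *In polynomial time, the follower can compute vectors $g_k,d_k$ for all columns $k$, with $d_k=g_k$ unless $g_k=\mathbf 1$, such that for all $x,y\in\Delta$:*

- **(P1)** *if $0\le s<1$ and $g_k\cdot y\le s$, then $u^L(y,k)\le M+s$;*
- **(P2)** *if $k$ is not flat, then $g_k$ is as in Lemma 4.2 for $\lambda=M$; in particular, $g_k\cdot y\ge0$ exactly when $u^L(y,k)\ge M$;*
- **(P3)** *$\min_kg_k\cdot y\le0$;*
- **(P4)** *if $u^L(x,k)\ge M$ and $d_k\cdot y\le d_k\cdot x$, then $u^L(y,k)\le u^L(x,k)$.*

*Proof.* Obtain each $g_k$ from Lemma 4.2 in the free mode. This gives (P2). For a critical column, (P1) holds whatever $g_k$ is. For the other columns, it follows from $\|a\|_\infty\le1$ in case (i) and is vacuous in case (ii).

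If no column is flat, (P3) holds as well. Indeed, let $y$ have full support, and take $k$ with $u^L(y,k)\le M$. Column $k$ cannot be in case (ii), and in cases (i) and (iii) we have $g_k\cdot y\le0$. Continuity extends this to all of $\Delta$.

Test (P3) by an LP. If it fails, there is a flat column, and we find one as follows. Start with the set $S$ of all columns. Query the matrix with ones in the columns of $S$ and zeros elsewhere. The answer names a column with the largest maximum in $S$. Delete that column, and repeat until a single column $k$ remains. It has the smallest maximum, so it is critical. It is also flat, since otherwise $g_k\le0$ and (P3) would have held. Reset $g_k$ to $0$. Now (P1)–(P3) all hold.

If $g_k=\mathbf 1$, obtain $d_k$ from Lemma 4.2 in the anchored mode. Otherwise set $d_k=g_k$. Property (P4) is trivial for critical columns and for constant columns. For any other column, it suffices that $d_k$ be a positive affine transformation of $u^L(\cdot,k)$. If $g_k\ne\mathbf 1$, this holds by case (i). If $g_k=\mathbf 1$, all entries of the column are at least $M$, so the anchored level is their average $u^L(\bar z,k)$. A non-constant column has entries on both sides of its average, so case (i) applies to $d_k$. ∎

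*Proof of Theorem 4.1.* Compute the vectors of Proposition 4.3. Given $(x,j)$, declare it inducible exactly when $g_j\cdot x\ge0$. By (P2), this proves part 2.

For part 1, no report induces $(x,j)$ when $u^L(x,j)<M$. So we only need our report to succeed when $u^L(x,j)\ge M$.

If $g_j\cdot x<0$, output $F^j$. If $u^L(x,j)\ge M$, then $j$ is flat by (P2). So $x$ maximizes $u^L(\cdot,j)$, and $F^j$ induces $(x,j)$.

If $g_j\cdot x\ge0$, define the surrogate matrix
$$A(y,k)=\begin{cases}g_k\cdot y&\text{if }k\ne j,\\ d_j\cdot(y-x)&\text{if }k=j.\end{cases}$$
For any $y$, (P3) gives a column $k$ with $g_k\cdot y\le0$, and we claim that $A(y,k)\le0$. This is immediate if $k\ne j$. If $k=j$, then $g_j\ne\mathbf 1$, so $A(y,j)=g_j\cdot y-g_j\cdot x\le0$. Hence $\operatorname{val}(A)\le0=A(x,j)$.

Use Theorem 2.2 to compute a report $F$ inducing $(x,j)$ with respect to $A$, and output it. Then $(x,j)$ is feasible under $F$, and every feasible $(y,k)$ has $A(y,k)\le0$. Suppose that $u^L(x,j)\ge M$. If $k\ne j$, then (P1) gives $u^L(y,k)\le M\le u^L(x,j)$. If $k=j$, then (P4) gives $u^L(y,j)\le u^L(x,j)$. So $F$ induces $(x,j)$ with respect to $u^L$.

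Finally, if no column is flat, maximize $u^F(x,j)$ over $\{x\in\Delta:g_j\cdot x\ge0\}$ for each $j$. By (P2), the best of these $n$ solutions has utility $\mathrm{OPT}$. Apply part 1 to it. ∎

The exception for flat columns cannot be removed, even with unlimited queries.

**Example 4.4.** Consider the leader matrices
$$A=\begin{pmatrix}0&1\\0&1/2\end{pmatrix},\qquad A'=\begin{pmatrix}1/4&1\\0&1/2\end{pmatrix}.$$
Column 1 is flat in $A$. If a report makes column 2 a best response somewhere, the two games have the same SSEs, all in column 2. Otherwise $(e_1,1)$ is an SSE of both. So the two leaders can answer every query identically. Yet $(e_2,1)$ is inducible only with respect to $A$.

Let $u^F(\cdot,1)=(0,1)$ and $u^F(\cdot,2)=(\frac12,\frac12)$. Then $\mathrm{OPT}$ is 1 for $A$ and $\frac12$ for $A'$. Reports of the first kind yield $\frac12$ against $A$, and all others yield 0 against $A'$. Thus every report falls $\frac12$ short of the optimum against one of the two leaders. ∎

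The example also shows that our queries cannot simulate a verification oracle. The converse simulation is possible. In the first phase of their algorithm, Chen et al. (2023) use that oracle to learn which columns are critical, the maximizing rows of each column, and each non-critical column up to a positive affine transformation. Given a report, $n$ LPs then yield at most $n$ candidates that include an SSE, and the oracle identifies one.

## 5 Robustness to the Leader's Choice of Equilibrium

A report that induces a good profile may induce bad ones too. We first resolve this issue for a follower who knows $u^L$, in all games, and then return to the query model.

For a profile $(x,j)$, define
$$T(x,j)=\{k:u^L(x,k)<u^L(x,j)\},$$
$$r(x,j)=\begin{cases}|\operatorname{supp}x|&\text{if }u^L(\cdot,j)\text{ is constant on }\operatorname{supp}x,\\ |\operatorname{supp}x|-1&\text{otherwise.}\end{cases}$$

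**Theorem 5.1.** *A profile $(x,j)$ is strongly inducible if and only if at least one of the following holds:*

- *(a) $x$ is the only maximizer of $u^L(\cdot,j)$ on $\Delta$;*
- *(b) $u^L(x,j)>M$ and $|T(x,j)|\ge r(x,j)$.*

*For rational data, a strongly inducing report is then computable in polynomial time.*

*Proof.* Write $v=u^L(x,j)$, $T=T(x,j)$ and $r=r(x,j)$. The space
$$X=\Big\{h\in\mathbb R^m:\ \operatorname{supp}h\subseteq\operatorname{supp}x,\ \sum_ih_i=0,\ \sum_ih_iu^L(i,j)=0\Big\}$$
has dimension $r-1$.

*Necessity.* Suppose that $F$ strongly induces $(x,j)$ and that (a) fails. Let $T'=BR_F(x)\setminus\{j\}$. By uniqueness, $T'\subseteq T$.

As (a) fails, some $y\ne x$ has $u^L(y,j)\ge v$. If $T'$ were empty, $j$ would remain a best response after a small step from $x$ towards $y$, contradicting uniqueness. So $T'\ne\varnothing$, and $\min_ku^L(x,k)<v$. Every other strategy $y'$ also has $\min_ku^L(y',k)<v$, since its best responses give the leader less than $v$. Hence $M<v$.

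Suppose that $|T'|\le r-1$. The linear map $h\mapsto(F(h,j)-F(h,k))_{k\in T'}$ on $X$ then has a nontrivial kernel or is bijective. Either way, some nonzero $h\in X$ has a nonnegative image. For small $s>0$, the point $x+sh$ lies in $\Delta$, has $j$ as a best response, and gives the leader $v$. This contradicts uniqueness. So $|T|\ge|T'|\ge r$.

*Sufficiency.* Under (a), report $F^j$. Under (b), put $\gamma=v-M>0$ and $\beta_k(y)=v-u^L(y,k)$. Pick distinct $k_1,\dots,k_r\in T$, and let
$$\tau=\tfrac14\min\{\gamma,\beta_{k_1}(x),\dots,\beta_{k_r}(x)\}>0.$$
By Gaussian elimination, find rows $i_1,\dots,i_{r-1}$ such that $h\mapsto(h_{i_1},\dots,h_{i_{r-1}})$ is injective on $X$. Let $p_s(y)=y_{i_s}-x_{i_s}$ for $s<r$, and let $p_r=0$. For $\sigma\in(0,\tau]$, set
$$f_s(y)=\frac{\beta_{k_s}(y)-\tau+\sigma p_s(y)}{\beta_{k_s}(x)-\tau},\qquad s=1,\dots,r.$$
Then $f_s(x)=1$. On $\Delta$, the numerator lies between $\beta_{k_s}(y)-2\tau$ and $\beta_{k_s}(y)$.

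The linear map $h\mapsto(f_s(x+h)-f_r(x+h))_{s<r}$ on $X$ has a matrix of the form $B_0+\sigma B_1$, with $B_1$ invertible. It is therefore singular for at most $r-1$ values of $\sigma$. Fix $\sigma\in\{\tau/r,2\tau/r,\dots,\tau\}$ for which it is injective. (For $r=1$ there is nothing to check.)

Let $\bar f=\frac1r\sum_sf_s$ and $\alpha=(2+\max_i|\bar f(e_i)|)/\gamma$. The report is
$$F(y,k)=\begin{cases}f_s(y)&\text{if }k=k_s,\\ \bar f(y)+\alpha\beta_j(y)-\sum_{i\notin\operatorname{supp}x}y_i&\text{if }k=j,\\ \beta_k(y)&\text{otherwise.}\end{cases}$$
The last two terms of column $j$ follow the construction in Theorem 5.4 of Birmpas et al. (2021). We verify three facts.

First, $(x,j)$ is feasible, because $F(x,j)=f_s(x)=1\ge\beta_k(x)$ for all $s$ and $k$.

Second, let $(y,k)$ be feasible with $k\ne j$. By the definition of $M$, some column $\ell$ has $\beta_\ell(y)\ge\gamma$. In each of the three cases defining $F$, this implies $F(y,\ell)>0$. Hence $F(y,k)>0$, which forces $\beta_k(y)>0$, that is, $u^L(y,k)<v$.

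Third, let $(y,j)$ be feasible with $u^L(y,j)\ge v$. Then $F(y,j)\ge\max_sf_s(y)\ge\bar f(y)$, while $\beta_j(y)\le0$. It follows that $\beta_j(y)=0$, that $\operatorname{supp}y\subseteq\operatorname{supp}x$, and that all $f_s(y)$ are equal. So $y-x\in X$, and $y=x$ by the choice of $\sigma$.

Thus $(x,j)$ is the only SSE. ∎

The theorem is invariant under positive affine transformations of the leader's payoffs, so it applies to any real matrix.

**Corollary 5.2.** *If $A(x,j)>\operatorname{val}(A)$ and $x$ is a vertex of $\{y\in\Delta:A(y,j)=A(x,j)\}$, then $(x,j)$ is strongly inducible with respect to $A$.*

*Proof.* At a vertex, $X=\{0\}$, so $r=1$. Also $T\ne\varnothing$, since $\min_kA(x,k)\le\operatorname{val}(A)$. ∎

The follower does not need a unique SSE if all SSEs are good for him. Define his *robust value* as
$$R=\sup_F\ \min\{u^F(y,k):(y,k)\text{ is an SSE of }(u^L,F)\}.$$
A leader who always selects his worst SSE never gives him more than $R$, whatever he knows. Let $Y^*=\{y\in\Delta:u^L(y,k)\ge M\text{ for all }k\}$ be the set of maximin strategies, and put
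$$V=\max\{u^F(x,j):j\text{ is not critical},\ u^L(x,j)\ge M\},\qquad W=\min_{y\in Y^*}\max_ku^F(y,k).$$

**Theorem 5.3.** *In every game, $R=\max\{V,W\}$. Given a rational game, one can compute $R$, and a report all of whose SSEs give the follower at least $R-\varepsilon$, in time polynomial in the size of the game and $\log(1/\varepsilon)$.*

*Proof.* Fix any $F$. If some SSE uses a non-critical column, it gives the follower at most $V$. Otherwise the leader's SSE utility is $M$. Take $y\in Y^*$ attaining $W$, and any $k\in BR_F(y)$. Since $u^L(y,k)\ge M$, this profile is an SSE, and it gives the follower at most $W$. Hence $R\le\max\{V,W\}$.

If $V$ is finite, let $(x^*,j)$ attain it, and let $i^*$ maximize $u^L(\cdot,j)$. The point $x'=(1-\varepsilon)x^*+\varepsilon e_{i^*}$ has $u^L(x',j)>M$ and $u^F(x',j)\ge V-\varepsilon$. As in Birmpas et al., move to a vertex $x$ of $\{y\in\Delta:u^L(y,j)=u^L(x',j)\}$ that maximizes $u^F(\cdot,j)$. By Corollary 5.2, $(x,j)$ is strongly inducible. This secures $V-\varepsilon$.

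Next, $W$ is the optimum of an LP. Its dual provides a distribution $p$ on the columns and numbers $s_k\ge0$ such that
$$\sum_kp_ku^F(i,k)+\sum_ks_k\big(M-u^L(i,k)\big)\ge W\quad\text{for every row }i.$$
For $t<W$, define
$$G_t(y,k)=p_k\big(u^F(y,k)-t\big)+s_k\big(M-u^L(y,k)\big).\tag{2}$$
The row sums of $G_t$ are at least $W-t>0$. So every SSE $(y,k)$ under the report $G_t$ has $G_t(y,k)>0$. It also has $u^L(y,k)\ge M$, and therefore $u^F(y,k)>t$. Taking $t=W-\varepsilon$ secures $W-\varepsilon$.

All these steps use only LPs and the construction of Theorem 5.1. ∎

For instance, in Example 5.1 of Birmpas et al. the best inducible profile is worth 1 and the best strongly inducible one is worth 0. The robust value of that game is $W=\frac12$.

Our last result shows that the follower can approach $R$ without knowing $u^L$.

**Theorem 5.4.** *In the query model of Section 4, with time and queries polynomial in $m$, $n$, $b$, $\log(1/\varepsilon)$ and the size of $u^F$, the follower can do the following.*

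1. *In every game, obtain an answer that gives him at least $R-\varepsilon$.*
2. *If no column is flat, compute a report all of whose SSEs give him at least $\mathrm{OPT}-\varepsilon$. If $u^L$ is not max-degenerate, this report has a unique SSE.*

*Proof. Part 1.* A non-critical column has an entry of at least $M+1/Q$. Shifting weight $\varepsilon/2$ to that row shows that $\mathrm{OPT}_\delta\ge V-\varepsilon/2$ for $\delta=\varepsilon/(2Q)$. So Theorem 3.1, with precision $\varepsilon/2$, gives an answer worth at least $V-\varepsilon$.

For $W$, take the dual solution in (2) to be a vertex. By Cramer's rule, all $s_k$ are then at most a number $C$ of polynomial length, which the follower can compute from $m$, $n$, $Q$ and $u^F$. For $t\in[0,1]$, run Lemma 3.3 with $Z=\varnothing$ and $\rho=\varepsilon/(2+2C)$, accepting the answers with $u^F(y,k)\ge t$.

If $t\le W-\varepsilon/2$, then $G_t/(1+C)$ is a $\rho$-certificate. Indeed, its entries lie in $[-1,1]$, its row sums are at least $\rho$, and both terms of (2) are nonpositive at an unacceptable answer. Bisection on $t$, as in Proposition 3.4, gives an answer worth at least $W-\varepsilon$. Keep the better of the two answers and apply Theorem 5.3.

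*Part 2.* Compute the vectors $g_k$ and an optimal inducible profile $(x^*,j)$, as in Section 4. If $g_j\le0$, then $j$ is critical with a unique maximizer, and $F^j$ strongly induces $(x^*,j)$.

Otherwise $j$ is not critical. Let $i^*$ be a row in the support of the answer to $F^j$, so that $u^L(i^*,j)=\max_iu^L(i,j)\ge M+1/Q$. Choose a point $x$ and an affine function $\varphi$ as follows.

- *Case A: $g_j$ has entries of both signs.* Let $x'=(1-\varepsilon)x^*+\varepsilon e_{i^*}$. Let $x$ be a vertex of $\{y\in\Delta:g_j\cdot y=g_j\cdot x'\}$ maximizing $u^F(\cdot,j)$, and let $\varphi(y)=g_j\cdot(y-x)$.
- *Case B: $g_j=\mathbf 1$.* Every profile in column $j$ is inducible, so $\mathrm{OPT}=u^F(i,j)$ for some row $i$. Let $x=(1-\varepsilon)e_i+\varepsilon e_{i^*}$ and $\varphi(y)=x_i-y_i$.

In both cases $u^L(x,j)\ge M+\varepsilon/Q$ and $u^F(x,j)\ge\mathrm{OPT}-\varepsilon$, and $x$ is a vertex of $\{y\in\Delta:\varphi(y)=0\}$.

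Put $s=\varepsilon/(2Q)$. Define a surrogate by $A(y,j)=\varphi(y)$ and $A(y,k)=g_k\cdot y-s$ for $k\ne j$. If $g_k\cdot y\le0$, then $A(y,k)<0$. For $k=j$ this is because we must be in Case A, where $g_j\cdot x>0$. So (P3) gives $\operatorname{val}(A)<0=A(x,j)$. By Corollary 5.2 and Theorem 5.1, we can compute a report $F$ that strongly induces $(x,j)$ with respect to $A$. Output it.

Every feasible profile $(y,k)\ne(x,j)$ has $A(y,k)<0$. There are three possibilities.

- If $k\ne j$, then (P1) gives $u^L(y,k)\le M+s<u^L(x,j)$, so $(y,k)$ is not an SSE.
- If $k=j$ in Case A, then $u^L(y,j)<u^L(x,j)$ by (P2), so again it is not an SSE.
- If $k=j$ in Case B, then $y_i>x_i\ge1-\varepsilon$, so $u^F(y,j)\ge\mathrm{OPT}-\varepsilon$.

Hence all SSEs give the follower at least $\mathrm{OPT}-\varepsilon$. In the last possibility $x_i<1$, so $i\ne i^*$. If $u^L$ is not max-degenerate, then $u^L(i,j)<u^L(i^*,j)$, and
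$$u^L(y,j)\le y_i\,u^L(i,j)+(1-y_i)\,u^L(i^*,j)<u^L(x,j).$$
In that case $(x,j)$ is the only SSE. ∎

If the leader's answer is a fixed function of the report, the follower can repeat the report found in part 1 and keep its utility. With flat columns, however, he cannot always find a report for which *every* SSE is worth nearly $R$. To see this, change $u^F(\cdot,1)$ to $(1,0)$ in Example 4.4. Then $R=\frac12$ for $A$ and $R=1$ for $A'$. A report under which column 2 is ever a best response secures only $\frac12$ against $A'$, and every other report secures only 0 against $A$.

## 6 Directions for Future Work

We have not optimized the number of queries, and its true order remains open. Some dependence on $b$ is necessary in Theorem 4.1, since each answer in Example 2.4 reveals at most one bit about $s$. It would also be useful to know which games allow optimal deception when only the leader's commitment is visible. Finally, our search rescales columns freely, so it does not apply when reports must stay close to the true payoffs, a restriction suggested by Birmpas et al.
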